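\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\BK}{\mathbb K}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\mathfrak D}
\newcommand{\I}{\mathfrak I}
\newcommand{\J}{\mathfrak J}
\newcommand{\Q}{\mathfrak Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
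\newcommand{\csa}{$C^*$-al\-ge\-bra}
\newcommand{\cssa}{$C^*$-sub\-al\-ge\-bra}
\newcommand{\shom}{$*$-homo\-mor\-phism}
\newcommand{\spu}{$\sigma_p$-unital}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Graph $C^*$-algebras in a stable isomorphism class]{The graph $C^*$-algebras in a stable isomorphism class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graph $C^*$-algebras, hereditary $C^*$-subalgebras, AF algebras}
\subjclass[2020]{Primary: 46L55}

\begin{document}

\begin{abstract}
We determine when a \csa{} that is stably isomorphic to the \csa{} of an arbitrary countable graph is itself a graph \csa{}. The criterion asks for an approximate unit of projections and imposes three conditions on the ideals with unital quotient, none of which can be omitted. In particular, we identify the AF algebras that are graph \csa{}s, and we disprove a conjecture of Eilers, Katsura, Ruiz, and Tomforde.
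\end{abstract}

\maketitle

\section{Introduction}

The class of graph \csa{}s is not closed under stable isomorphism. Every AF algebra is stably isomorphic to a graph \csa{} \cite{Dr}, but neither a UHF algebra nor the algebra of continuous functions on the Cantor set is one. Arklint, Gabe, and Ruiz, extending the work on Cuntz--Krieger algebras in \cite{AR}, proved that for graphs with finitely many vertices there is only one obstruction: a \csa{} stably isomorphic to a unital graph \csa{} is a graph \csa{} exactly when it is \spu{}, that is, has a countable approximate unit of projections \cite[Theorem~6.1]{AGR}. They also observed that this fails for general graphs.

In this paper, we solve the problem for all countable graphs. We prove in Theorem~\ref{t:main} that a \csa{} $\A$ stably isomorphic to a graph \csa{} is a graph \csa{} if and only if it is \spu{} and every ideal $\I$ generated by projections, with $\A/\I$ unital, is \emph{tame}. Tameness (Definition~\ref{d:tame}) is intrinsic and has three parts. The first is a finiteness condition on the ideals and the $K$-theory of $\A/\I$. The second says that infinite domination of projections lifts from $\A/\I$ to $\A$. The third says that the ideal lying directly below a subquotient of Cuntz--Krieger type is finitely generated. As consequences, we find exactly the graphs for which the theorem of Arklint, Gabe, and Ruiz remains true (Corollary~\ref{c:range}), and those for which its version for hereditary \cssa{}s remains true (Corollary~\ref{c:hereditary}).

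Several special cases were known for graphs with infinitely many vertices. Crisp \cite{Cr} realized certain corners by sums of vertex projections as graph \csa{}s, while Abrams, Dokuchaev, and Nam \cite{ADN} showed that every unital corner is at least the \csa{} of an ample groupoid. The extensions of one simple graph \csa{} by another that are graph \csa{}s were determined in \cite{EGKRT}. Katsura, Sims, and Tomforde \cite{KST} proved that AF algebras without unital quotients are graph \csa{}s. Eilers, Katsura, Ruiz, and Tomforde \cite{EKRT} then conjectured that an AF algebra is a graph \csa{} if and only if all its unital quotients are of type~I with finitely many ideals. They proved this for unital algebras and for some nonunital ones, including those with one nontrivial ideal.

These results suggest that it should be enough for the unital quotients of $\A$ to be graph \csa{}s. This is false. Example~\ref{e:AF} disproves the conjecture of \cite{EKRT} with an AF algebra that has just two nontrivial ideals, and Corollary~\ref{c:AF} gives the correct statement for AF algebras. Example~\ref{e:O2} shows a second, independent obstruction.

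The construction of a graph for $\A$ has two parts. In Section~\ref{s:layers}, we change the given graph until each unital quotient of $\A$ involves only finitely many vertices. This uses Voiculescu's theorem and the Kirchberg--Phillips theorem. Once such a graph is available, a combinatorial argument, given in Section~\ref{s:corners}, finishes the construction. It follows the strategy of \cite{AR,AGR}: write the defining projection as a sum of vertex projections in which every vertex occurs, and then attach heads.

\section{Definitions and preliminaries}

Graphs are countable and directed, and ideals are closed and two-sided. We use the conventions of \cite{AGR}. A vertex is \emph{regular} if it emits a finite nonzero number of edges, and \emph{singular} otherwise. The algebra $C^*(E)$ is universal for \emph{Cuntz--Krieger $E$-families}: mutually orthogonal projections $p_v$ and partial isometries $s_e$ with mutually orthogonal ranges, such that $s_e^*s_e=p_{r(e)}$, $s_es_e^*\le p_{s(e)}$, and $p_v=\sum_{s(e)=v}s_es_e^*$ for regular $v$.

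We say that $v$ \emph{reaches} $w$ if there is a path, possibly of length zero, from $v$ to $w$. For $X\subset E^0$, we let $E|_X$ be the graph with vertex set $X$ and all edges of $E$ between these vertices, and we put $E\setminus X=E|_{E^0\setminus X}$. The multiplier projection $\sum_{v\in X}p_v$ is denoted $p_X$. We call a nonempty set $X$ \emph{strongly connected} if $E|_X$ has a path of positive length from any vertex to any vertex.

\begin{definition}
A graph is \emph{regular} if all its vertices are regular. A \emph{tail} is an infinite path through distinct vertices $u_0,u_1,\dots$ in which each $u_m$ with $m\geq1$ receives only one edge. An \emph{exit} of a path is an edge not on the path that is emitted by one of its vertices.
\end{definition}

\begin{definition}
An ideal $\I$ of a \csa{} $\A$ is a \emph{$p$-ideal} if $\I\otimes\BK$ is generated by projections, and a $p$-ideal is \emph{compact} if finitely many projections suffice. We let $V(\A)$ be the monoid of equivalence classes of projections in $\A\otimes\BK$, with its algebraic preorder. We write $a\ll b$ if $na\le b$ for all $n\in\N$.
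\end{definition}

The $p$-ideals of a graph \csa{} are its gauge-invariant ideals; see \cite[Theorem~3.6]{BHRS} and \cite[Section~4]{AGR}. We use the following standard facts.

\begin{enumerate}
\item[(G1)] The \emph{desingularization} $\widetilde G$ of a graph $G$ is the regular graph obtained by attaching a tail $v=v_0,v_1,\dots$ to each singular vertex $v$ and, if $v$ emits the edges $e_0,e_1,\dots$, moving the source of $e_m$ to $v_m$. Then $C^*(G)$ is the full corner $p_{G^0}C^*(\widetilde G)p_{G^0}$, with the same vertex projections \cite{DT1}.

\item[(G2)] Let $E$ be regular. The lattice of saturated hereditary sets $H\subset E^0$ is isomorphic to the distributive lattice of $p$-ideals, where $H$ corresponds to the ideal $I_H$ generated by $\{p_v\mid v\in H\}$, and $C^*(E)/I_H=C^*(E\setminus H)$. Write $\overline X$ for the saturated hereditary set generated by $X$. If $X$ is hereditary, then $C^*(E|_X)=p_XC^*(E)p_X$ is a full corner of $I_{\overline X}$ \cite{BPRS}. By K\"onig's lemma, $v\in\overline X$ if and only if every infinite path from $v$ contains a vertex reached from $X$, if and only if every sufficiently long path from $v$ ends at such a vertex.

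\item[(G3)] Let $E$ be regular. Then $V(C^*(E))$ is the abelian monoid $M_E$ with generators $E^0$ and relations $v=\sum_{s(e)=v}r(e)$. It has the refinement property, and $na\le nb$ with $n\geq 1$ implies $a\le b$. Its order ideals are the submonoids $M_H$ generated by the saturated hereditary sets $H$, and $v\in M_H$ only if $v\in H$. If $a\le v$, then for some $l$ the element $a$ is represented by a subsum of $\sum_{s(\mu)=v,\,|\mu|=l}r(\mu)$ \cite[Sections~4--7]{AMP}.

\item[(G4)] A \shom{} on $C^*(G)$ is injective if it is nonzero on each $p_v$ and, for each simple cycle $\gamma$ without exits, the spectrum of the image of $s_\gamma$ contains the unit circle \cite{Sz}. By the gauge action, the spectral condition holds whenever this image is $s_{\gamma'}\in C^*(E)$ for a cycle $\gamma'$ in some graph $E$.

\item[(G5)] The groups $K_0(C^*(G))$ and $K_1(C^*(G))$ are the cokernel and the kernel of the map $v\mapsto\sum_{s(e)=v}r(e)-v$ from the free abelian group on the regular vertices to that on all vertices \cite{DT2}. Graph \csa{}s are nuclear and satisfy the UCT. A simple graph \csa{} is AF if the graph has no cycles and purely infinite otherwise \cite{DT1}; if it is unital and AF, it is a matrix algebra.
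\end{enumerate}

Let $\B=C^*(E)$. For a finite formal sum of vertices $a=v_1+\dots+v_n$, we write $\supp a=\{v_1,\dots,v_n\}$ and let $a\B$ be the Hilbert module $\bigoplus_ip_{v_i}\B$. Up to isomorphism, it depends only on the class of $a$ in $V(\B)$. For any sequence of vertices $v_i$, the algebra of compact operators $\cK(\bigoplus_ip_{v_i}\B)$ is the completion of the finite matrices with entries in $p_{v_i}\B p_{v_j}$. It is therefore unchanged when $\B$ is replaced by a hereditary \cssa{} containing all the $p_{v_i}$. For $Y\subset E^0$, put
\[ \cN_Y=\bigoplus_{y\in Y}\ell^2\otimes p_y\B. \]
The next lemma is the Eilenberg swindle.

\begin{lemma}\label{l:swindle}
Let $E$ be regular, let $Y\subset E^0$, and let $a_1,a_2,\dots\in M_{\overline Y}$. Then $\cN_Y\oplus\bigoplus_ma_m\B\cong\cN_Y$.
\end{lemma}

\begin{proof}
Each $a_m$ is dominated by a finite sum of elements of $Y$. Hence $\mathcal X=\bigoplus_m a_m\B$ satisfies $\mathcal X\oplus\mathcal X'\cong\cN_Y$ for some $\mathcal X'$, and $\cN_Y\cong\ell^2\otimes(\mathcal X\oplus\mathcal X')$ absorbs $\mathcal X$.
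\end{proof}

\section{Contractions and corners of graph $C^*$-algebras}\label{s:corners}

For $W\subset E^0$, let $E_W$ be the graph with vertex set $W$ whose edges are the paths of positive length in $E$ that meet $W$ exactly at their source and their range. The following is a version of the contraction theorem of Crisp and Gow \cite{CG}.

\begin{lemma}\label{l:contract}
Let $E$ be a regular graph with a family of disjoint tails, each of which has either no exits or infinitely many. Let $W\subset E^0$ meet each of these tails, and also each infinite path that does not eventually follow one of them. Then $C^*(E_W)\cong p_WC^*(E)p_W$, with the same vertex projections. The singular vertices of $E_W$ are those that are the last vertex of $W$ on one of the tails.
\end{lemma}

\begin{proof}
Call the latter vertices \emph{terminal}. A path that eventually follows a tail either contains the whole tail or is a final segment of it. Hence:
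\begin{itemize}
\item[$(*)$] an infinite path whose vertices, except possibly the first, lie outside $W$ is a final segment of one of the tails.
\end{itemize}
If $w\in W$ is not terminal, then by $(*)$ and K\"onig's lemma $w$ is regular in $E_W$, and $p_w=\sum s_\mu s_\mu^*$, summed over the edges $\mu$ of $E_W$ emitted by $w$. If $w$ is terminal, then every path that follows the tail from $w$ and then takes an exit extends to an edge of $E_W$. So $w$ is a sink or an infinite emitter. Thus $\{p_w,s_\mu\}$ is a Cuntz--Krieger $E_W$-family, and by (G4) it generates a copy $\D$ of $C^*(E_W)$.

It remains to show that $s_\mu s_\nu^*\in\D$ when $\mu$ and $\nu$ are paths from $W$ with common range $v$. If every infinite path from $v$ meets $W$, then $p_v$ is a finite sum of projections $s_\alpha s_\alpha^*$ with $r(\alpha)\in W$, and the claim follows. Otherwise $v$ lies on a tail, beyond its terminal vertex $w$. Then $\mu=\mu'\tau$ and $\nu=\nu'\tau$, where $\tau$ is the segment from $w$ to $v$. We have $s_\tau s_\tau^*=p_w-\sum_\beta s_\beta s_\beta^*$, where each of the finitely many paths $\beta$ follows the tail from $w$ and then takes an exit. By $(*)$, every infinite path from $r(\beta)$ meets $W$. So $s_\beta s_\beta^*\in\D$, and hence $s_\mu s_\nu^*\in\D$.
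\end{proof}

The next lemma is a local form of \cite[Lemma~4.5]{AGR}.

\begin{lemma}\label{l:pack}
Let $E$ be regular, let $a$ be a finite formal sum of vertices, and let $S\subset\overline{\supp a}$ be finite. Then there are a finite set $W\subset E^0$ and integers $n_w\geq1$ such that $a=\sum_{w\in W}n_ww$ in $M_E$ and every infinite path starting in $S$ meets $W$.
\end{lemma}

\begin{proof}
By (G2), we may replace $S$ by a finite set of vertices reached from $\supp a$. Enlarging it, we may assume that $\supp a\subset S$ and that each vertex of $S$ is reached from $\supp a$ within $E|_S$. Let $W_0$ be a minimal subset of $S$ meeting every cycle of $E|_S$, and put
\[ W=W_0\cup\bigl(r(s^{-1}(S))\setminus S\bigr). \]
Every infinite path starting in $S$ visits $W$ at a positive time. For $v\in S$, let $\rho(v)$ be the sum of the ranges of the finitely many paths from $v$ that end at the first such visit. Then $v=\rho(v)$ in $M_E$. By minimality, each $w\in W_0$ lies on a cycle of $E|_S$ that meets $W_0$ only in $w$. So $w\in\supp\rho(w)$.

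Replace each term $v\notin W$ of $a$ by $\rho(v)$, to get a sum supported in $W$. Then repeatedly replace each term $w\in W_0$ by $\rho(w)$. This never decreases the support. Each $w\in W$ is the range of a path from $\supp a$ whose other vertices lie in $S$, and the successive visits of this path to $W$ appear in successive rounds. So the support is eventually $W$.
\end{proof}

\begin{proposition}\label{p:corner}
Let $G$ be a graph and let $(a_k)_{k\geq1}$ be finite formal sums of vertices. Let $L_n$ be the set of $v\in G^0$ for which $p_v$ lies in the ideal generated by the $p_w$ with $w\in\bigcup_{k>n}\supp a_k$. Assume that $L_0=G^0$ and that $G^0\setminus L_n$ is finite for all $n$. Then $\cK(\bigoplus_ka_kC^*(G))\cong C^*(F)$ for a graph $F$, which can be chosen regular if $G$ is regular.
\end{proposition}

\begin{proof}
We work in $E=\widetilde G$ and $\B=C^*(E)$. Let $H_{m,n}\subset E^0$ be the saturated hereditary set generated by the supports of $a_{m+1},\dots,a_n$. Then $L_m=G^0\cap\bigcup_nH_{m,n}$. Call $v\in G^0$ \emph{special} if it is singular in $G$ or lies on a cycle. Applying (G2) to the tail at $v$, or to the repeated cycle, we see that a special vertex in $L_m$ is reached from $\supp a_k$ for some $k>m$. Hence the special vertices in $L_m\setminus L_n$ lie in $H_{m,n}$.

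List $\bigcap_nL_n$ as $z_1,z_2,\dots$, a list which may be finite or empty. We choose integers $0=k_0<k_1<\cdots$ and finite sets $S_j\subset H_{k_{j-1},k_j}$ recursively. Given $m=k_{j-1}$, let $S_j'$ consist of $z_j$, if it exists, and the vertices of $L_m$ that receive an edge of $G$ from a regular vertex outside $L_m$. This is a finite subset of $L_m$, so $S_j'\subset H_{m,k_j}$ for some $k_j>m$. Let $S_j$ consist of $S_j'$ and the special vertices in $L_m\setminus L_{k_j}$.

The set $S=\bigcup_jS_j$ contains $\bigcap_nL_n$ and all special vertices. It also meets every infinite path in $G$. Indeed, a path avoiding $S$ has distinct regular vertices and starts outside some $L_{k_j}$. It must enter the cofinite set $L_{k_j}$, and it does so at a vertex of $S_{j+1}'$, a contradiction.

Apply Lemma~\ref{l:pack} to $a_{k_{j-1}+1}+\dots+a_{k_j}$ and $S_j$ to get a set $W_j$, and put $W=\bigcup_jW_j$. Then
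\[ \bigoplus_ka_k\B\cong\bigoplus_{w\in W}(p_w\B)^{\oplus n_w},\qquad 1\le n_w\le\infty. \]
Each tail attached in (G1) starts in $S$, and each infinite path of $E$ that does not eventually follow one of these tails meets $S$. So all of them meet $W$, and Lemma~\ref{l:contract} applies. Our algebra is thus the corner of $C^*(E_W)\otimes\BK$ by $\sum_w\sum_{0\le i<n_w}p_w\otimes e_{i,i}$. By \cite[Proposition~5.1 and Theorem~5.2]{AGR}, this is $C^*(F)$, where $F$ is $E_W$ with a head of length $n_w-1$ attached at each $w$. If $G$ is regular, then so are $E_W$ and $F$.
\end{proof}

\section{Tame ideals}

We call a \csa{} \emph{elementary} if it is isomorphic to $\BK$ or to a matrix algebra.

\begin{definition}
A \csa{} is \emph{of finite type} if it has finitely many $p$-ideals and each simple quotient $\J_2/\J_1$ of two of its $p$-ideals is either elementary, or purely infinite with $K_0$ and $K_1$ finitely generated and $\rank K_1\le\rank K_0$.
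\end{definition}

\begin{definition}\label{d:tame}
Let $\I$ be a $p$-ideal of $\A$, and let $\pi\colon V(\A)\to V(\A/\I)$ be the natural map. We call $\I$ \emph{tame} if the following hold.
\begin{enumerate}
\item[(T1)] $\A/\I$ is of finite type.
\item[(T2)] Every $\bar a\in V(\A/\I)$ has a preimage $a\in V(\A)$ such that, for all $b\in V(\A)$, $\bar a\ll\pi(b)$ implies $a\ll b$.
\item[(T3)] If a $p$-ideal $\J\not\subset\I$ has a largest proper $p$-ideal $\J_0$, and $\J/\J_0$ is purely infinite and simple with $\rank K_0(\J/\J_0)=\rank K_1(\J/\J_0)$, then $\J_0$ is compact.
\end{enumerate}
\end{definition}

Both notions are preserved by stable isomorphisms. We first describe the relevant subquotients in terms of the graph. A \emph{layer} of a regular graph $E$ is a set $L\setminus K$, where $K\subsetneq L$ are saturated hereditary sets with no such set strictly between them. A \emph{ray} is a graph of the form $u_1\to u_2\to\cdots$.

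\begin{lemma}\label{l:core}
Let $L\setminus K$ be a layer of a regular graph $E$, and assume that $I_L/I_K$ is elementary if it is simple and AF. Then there is a set $C\subset L\setminus K$, called a \emph{core}, such that $C\cup K$ is hereditary, $\overline{C\cup K}=L$, and either $C$ is strongly connected or $E|_C$ is a ray. The algebra $C^*(E|_C)$ is a full corner of $I_L/I_K$.

If $C$ is strongly connected and $R=r(s^{-1}(C))\cap K$, then $\overline R$ is the largest proper saturated hereditary subset of $\overline C$, and $C^*(E|_C)$ is a full corner of $I_{\overline C}/I_{\overline R}$.
\end{lemma}

\begin{proof}
The regular graph $E'=E|_{L\setminus K}$ has no nontrivial saturated hereditary subsets. So each of its vertices reaches each of its infinite paths. If $E'$ has a cycle, let $C$ be the set of vertices of $E'$ reached from it; this set is strongly connected. Otherwise $C^*(E')$ is simple, AF, and stably isomorphic to $I_L/I_K$, so $M_{E'}\cong\{0,1,2,\dots\}$. Some vertex has class $1$. Such a vertex emits exactly one edge of $E'$, and the range of this edge again has class $1$. This gives a ray. In both cases $C\cup K$ is hereditary and larger than $K$, so it generates $L$.

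Let $C$ be strongly connected. No vertex of $C$ is reached from $R$, so $C\cap\overline R=\emptyset$ by (G2). A proper saturated hereditary subset $H$ of $\overline C$ is disjoint from $C$. An infinite path from $H$ therefore contains a vertex outside $C$ that is reached from $C$, and hence from $R$. Thus $H\subset\overline R$. The claims about corners follow from (G2).
\end{proof}

\begin{proposition}\label{p:necessary}
Let $G$ be a graph. Every $p$-ideal $\I$ of $C^*(G)$ with $C^*(G)/\I$ unital is tame.
\end{proposition}

\begin{proof}
By \cite{BHRS}, $C^*(G)/\I$ is a unital graph \csa{} and has finitely many $p$-ideals. By the same reference and \cite[Proposition~2.10]{AGR}, the quotient of any two of them is stably isomorphic to the \csa{} of a graph with finitely many vertices. So (T1) follows from (G5).

Put $E=\widetilde G$, and let $H\subset E^0$ correspond to $\I$. As $C^*(G)/\I$ is unital, $G^0\setminus H$ is finite.

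We turn to (T2). For a singular vertex $w$ of $G$, let $w^*$ be the first vertex on the tail at $w$ that does not lie on a cycle. Put $w^*=w$ if there is no such vertex, or if $w$ is regular. Let $\Sigma$ be the finite set $\{w,w^*\mid w\in G^0\setminus H\}$. Call two infinite paths \emph{equivalent} if they have a common final segment. For an infinite path $\xi$ avoiding $H$, let $\nu_\xi(v)$ be the number of paths from $v$ equivalent to $\xi$. This defines a homomorphism $\nu_\xi\colon M_E\to\{0,1,\dots,\infty\}$ that factors through $\pi\colon M_E\to M_{E\setminus H}$.

We claim that if $\nu_\xi(v)=\infty$, then some $y\in\Sigma$ with $y\ll v$ reaches a vertex of $\xi$. If $\xi$ visits some $w\in G^0$ infinitely often, put $y=w$. Otherwise $\xi$ eventually follows the tail at some $w\in G^0\setminus H$, and we put $y=w^*$. With at most one exception, the paths from $v$ equivalent to $\xi$ pass through $y$. If $y$ has two different first-return paths, then $2y\le y\le v$, so $y\ll v$. If not, then $\nu_\xi(y)=1$. This is clear in the first case. In the second, the vertices of the tail cannot all lie on cycles, as $y=w$ would then have arbitrarily long first-return paths; so $y$ lies on no cycle, and the only path counted by $\nu_\xi(y)$ is the rest of the tail. Hence infinitely many paths from $v$ end at their first visit to $y$. They have orthogonal range projections, so again $y\ll v$.

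Let $\bar a\in M_{E\setminus H}$. By (G2), applying the relations of $M_{E\setminus H}$ sufficiently often gives a formal sum $a$ of vertices outside $H$ that represents $\bar a$ and has the following property: for each of the finitely many $\Sigma'\subset\Sigma$ such that $\bar a$ is in the order ideal generated by $\pi(\Sigma')$, every term of $a$ is reached from $\Sigma'$. Suppose that $0\neq\bar a\ll\pi(b)$, and put $\Sigma'=\{y\in\Sigma\mid y\ll b\}$. If $\xi$ is an infinite path in $E\setminus H$ starting in $\supp a$, then $\nu_\xi(b)=\infty$, so $\Sigma'$ reaches a vertex of $\xi$ by the claim. By (G2) and the choice of $a$, we get $a\le l\sum_{y\in\Sigma'}y$ in $M_E$ for some $l$. Thus $|\Sigma'|\,na\le|\Sigma'|\,b$ for all $n$, and $a\ll b$ by (G3). This proves (T2).

Finally, let $\J_0\subset\J$ be as in (T3), corresponding to $K\subset L$. The layer $L\setminus K$ has a strongly connected core $C$. Since $\overline C\not\subset K$, we have $\overline C=L$. Hence $C\cap H=\emptyset$, and $K=\overline R$ in the notation of Lemma~\ref{l:core}. It suffices to show that $C$ is finite. The set $C$ consists of the finite set $C\cap G^0$ and initial segments of the tails at these vertices. If $C$ is infinite, then it contains at least one whole tail, and each such tail has infinitely many exits in $E|_C$. Remove from $C$ all but the first vertex of each such tail, and apply Lemma~\ref{l:contract} to $E|_C$ and the remaining set. We find that $\J/\J_0$ is stably isomorphic to the \csa{} of a graph with finitely many vertices, one of which is singular. By (G5), $\rank K_0>\rank K_1$, a contradiction.
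\end{proof}

\section{Replacing the layers of a graph}\label{s:layers}

Throughout this section, $E$ is a regular graph, $\B=C^*(E)$, and $(a_k)_{k\geq1}$ is a sequence of finite formal sums of vertices. We put
\begin{equation}\label{eq:H}
H_n=\overline{\textstyle\bigcup_{k>n}\supp a_k},\qquad H_\infty=\bigcap_nH_n,
\end{equation}
and we assume that $H_0=E^0$ and that every $I_{H_n}$ is tame. By (T1), we can refine the chain $(H_n)$ to a finite or infinite chain $E^0=K_0\supsetneq K_1\supsetneq\cdots$ of saturated hereditary sets, such that each $K_{i-1}\setminus K_i$ is a layer and each $K_i$ contains some $H_n$. Our aim is to replace each of these layers by a finite set of vertices.

\begin{definition}
A set $Y\subset E^0$ is \emph{thin} if $Y\setminus H_n$ is finite for all $n$.
\end{definition}

\begin{lemma}\label{l:thin}
Every saturated hereditary set $Z$ equals $\overline Y$ for a thin set $Y$.
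\end{lemma}

\begin{proof}
A saturated hereditary set $X$ between $Z\cap H_{n+1}$ and $Z\cap H_n$ equals $Z\cap\overline{X\cup H_{n+1}}$, so by (T1) there are only finitely many. Hence there is a finite set $Y_n\subset Z\cap H_n$ that, together with $Z\cap H_{n+1}$, generates $Z\cap H_n$. List $Z$ as $z_1,z_2,\dots$. As $Y_0\cup\dots\cup Y_{n-1}\cup(Z\cap H_n)$ generates $Z$, we can enlarge $Y_n$ by finitely many vertices of $Z\cap H_n$ so that $z_n\in\overline{Y_0\cup\dots\cup Y_n}$. Take $Y=\bigcup_nY_n$.
\end{proof}

Fix $i$ for now, and write $L=K_{i-1}$, $K=K_i$, and $\J=I_K$. By (T1), the layer $L\setminus K$ has a core $C$.

\begin{definition}
Let $S\subset L\setminus K$ be finite and let $\epsilon>0$. Consider a graph $\Gamma$ with vertex set $V\sqcup K$, where $V\supseteq S$ is finite and the vertices of $K$ emit the same edges as in $E$. Let $\{q_v,t_f\}$ be a Cuntz--Krieger $\Gamma$-family in $\B$ that agrees with $\{p_v,s_e\}$ on $E|_K$. Put
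\[ \Delta=s_\Gamma^{-1}(V),\qquad q=\sum_{v\in V}q_v,\qquad \D=C^*(q_v,t_f\mid v\in V,\ f\in\Delta). \]
We call these data an \emph{$(S,\epsilon)$-replacement} if the following hold.
\begin{enumerate}
\item[(R1)] Each $q_v$, $v\in V$, is nonzero and lies under some $p_u$ with $u\in L\setminus K$, and $q_v=p_v$ for $v\in S$.
\item[(R2)] If $\gamma$ is a cycle without exits in $\Gamma$, then $t_\gamma=s_{\gamma'}$ for a cycle $\gamma'$ in $E$.
\item[(R3)] $q\B q\subset\D+q\J q$.
\item[(R4)] $q\J$ is the closed span of the sets $t_\mu\B$, where $\mu$ is a path from $V$ to $K$ with all edges in $\Delta$.
\item[(R5)] $r(\Delta)\cap K$ is thin.
\item[(R6)] $\dist(s_e,\D)<\epsilon$ for every edge $e$ of $E$ from $S$ to $S\cup K$.
\end{enumerate}
The replacement is \emph{supported on $C$} if the vertices $u$ in (R1) can be taken in $C$.
\end{definition}

\begin{lemma}\label{l:ray}
If $E|_C$ is a ray and $S\subset C$, then there is an $(S,\epsilon)$-replacement supported on $C$.
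\end{lemma}

\begin{proof}
Let $u_1,u_2,\dots$ be the vertices of the ray, and let $x_m\in M_K$ be the sum of the ranges of the edges from $u_m$ to $K$. Thus $u_m=u_{m+1}+x_m$. For any sequence $(y_m)$ in a monoid, define
\[ Z(y)=\{z\mid\text{for every $m$ there is $m'\geq m$ with }z\le y_m+\dots+y_{m'}\}. \]
This is an order ideal. We claim that for every $n$,
\begin{equation}\label{eq:ray}
x_m\in Z(x)+M_{H_n}\quad\text{for all large }m.
\end{equation}
We may assume that $H_n\subset K$. Let $\pi\colon M_E\to M_{E\setminus H_n}$ be the quotient map, and put $y_m=\pi(x_m)$.

We first show, working in $E\setminus H_n$, that $y_m\in Z(y)$ for large $m$. By (T1), the order ideal generated by $y_m,y_{m+1},\dots$ is eventually constant, say equal to $M_{L'}$. It contains $Z(y)=M_{K'}$. If $K'\neq L'$, choose a layer $L''\setminus K'$ with $L''\subset L'$, a core $C'$ of it, and $c\in C'$. Given $m$, apply (G2) to an infinite path from $c$ in $C'$. We find $c'\in C'$, reached from $c$, with $c'\le y_l$ for some $l\geq m$. If $C'$ is strongly connected, then $c\le c'$. If it is a ray, then $c=c'+z$ with $z\in Z(y)$. Either way, $c\le y_l+\dots+y_{l'}$ for some $l'$. So $c\in Z(y)$, a contradiction. Hence $Z(y)=M_{L'}$.

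By (T1), the order ideal $Z(y)$ has a single generator $\bar z$. All multiples of $\bar z$ lie in $Z(y)$, so $\bar z\ll\pi(u_m)$ for every $m$. By (T2), $\bar z$ has a preimage $z$ with $z\le u_m$ for every $m$. As $H_n\subset K$, we have $z\in M_K$, and the last part of (G3) gives $z\le x_m+\dots+x_{m'}$ for some $m'$. Thus $z\in Z(x)$. For large $m$, the element $x_m$ lies in the order ideal generated by $z$ and $M_{H_n}$, and refinement gives \eqref{eq:ray}.

We can therefore write $x_m=z_m+b_m$ with $z_m\in Z(x)$ and $b_m\in M_{H_{n(m)}}$, where $n(m)\to\infty$. Choosing formal sums for the $b_m$, we see that $\bigcup_m\supp b_m$ is a thin subset of $K$. By Lemma~\ref{l:thin}, $Z(x)=M_{\overline Y}$ for a thin set $Y\subset K$. Choose $N$ with $S\subset\{u_1,\dots,u_{N-1}\}$. If only finitely many $x_m$ are nonzero, arrange also that $x_m=0$ for $m\geq N$.

Decomposing paths at their first entry into $K$ gives $p_{u_N}\J\cong\bigoplus_{m\geq N}x_m\B$. By the definition of $Z(x)$, this module has $\cN_Y$ as an orthogonal summand, so it absorbs $\cN_Y$. By Lemma~\ref{l:swindle},
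\[ p_{u_N}\J\cong\cN_Y\oplus\bigoplus_{m\geq N}z_m\B\oplus\bigoplus_{m\geq N}b_m\B\cong\cN_Y\oplus\bigoplus_{m\geq N}b_m\B=\bigoplus_lp_{w_l}\B. \]
Here the list $(w_l)$ is empty or infinite, and its entries form a thin subset of $K$. Let $t_l\in p_{u_N}\J p_{w_l}$ correspond to $p_{w_l}$ in the $l$th summand.

Take $V=\{u_1,\dots,u_N\}$ and $q_v=p_v$. Keep the edges emitted by $u_1,\dots,u_{N-1}$, with their partial isometries. For each $l$, let $u_N$ emit an edge to $w_l$, with partial isometry $t_l$. As $u_N$ is singular, this is a Cuntz--Krieger family. Since $p_{u_N}\B p_{u_N}=\C p_{u_N}+p_{u_N}\J p_{u_N}$, conditions (R3) and (R4) hold at $u_N$, and they extend to $V$ by the relations at $u_1,\dots,u_{N-1}$. The other conditions are clear.
\end{proof}

For infinite strongly connected cores we need an absorption lemma. Given unital representations $\Phi,\Psi$ of a separable \csa{} on Hilbert modules, write $\Phi\approx\Psi$ if there are unitaries $U_n$ such that, for all $a$, the operators $U_n\Psi(a)U_n^*-\Phi(a)$ are compact and tend to zero. By the usual perturbation of close projections, the $U_n$ can be chosen to intertwine exactly a given finite set of orthogonal projections. Voiculescu's theorem \cite{Vo} says that $\lambda\approx\lambda\oplus\rho$ whenever $\lambda$ and $\rho$ are unital representations on separable Hilbert spaces and $\rho$ vanishes on $\lambda^{-1}(\BK)$.

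\begin{lemma}\label{l:absorb}
Let $\cT$ be a separable unital \csa{} with a maximal ideal $\mathcal I$. Let $(\psi_j)$ and $(\rho_l)$ be countable families of unital representations of $\cT$ on separable infinite-dimensional Hilbert spaces, with $\psi_j(\mathcal I)\subset\BK$ and $\rho_l(\mathcal I)=0$. Let $w_j$ and $y_l$ be vertices with $y_l\in\overline X$, where $X=\{w_j\}$. Then
\[ \bigoplus_j\psi_j\otimes1_{p_{w_j}\B}\approx\bigoplus_j\psi_j\otimes1_{p_{w_j}\B}\oplus\bigoplus_l\rho_l\otimes1_{p_{y_l}\B}. \]
\end{lemma}

\begin{proof}
Let $\Psi$ be the left-hand side and put $\rho=\bigoplus_l\rho_l$. As $\psi_j^{-1}(\BK)=\mathcal I$, Voiculescu's theorem gives $\psi_j\approx\psi_j\oplus(\rho\otimes1_{\ell^2})$. Choose the $j$th unitary with error less than $1/(n+j)$ on the first $n+j$ terms of a dense sequence in $\cT$. Taking direct sums and letting $n\to\infty$ gives $\Psi\approx\Psi\oplus(\rho\otimes1_{\cN_X})$. By Lemma~\ref{l:swindle}, $\cN_X\cong\cN_X\oplus p_{y_l}\B$ for each $l$. So $\rho\otimes1_{\cN_X}$ is unitarily equivalent to its direct sum with $\bigoplus_l\rho_l\otimes1_{p_{y_l}\B}$.
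\end{proof}

In the next proof, the realization of $K$-theory by a graph with finitely many vertices is well known (see \cite{EKTW}), and the use of Fredholm indices to lift generators goes back to the computation of $\operatorname{Ext}$ in \cite{CK}.

\begin{lemma}\label{l:infinite}
If $C$ is infinite and strongly connected and $S\subset C$, then there is an $(S,\epsilon)$-replacement supported on $C$.
\end{lemma}

\begin{proof}
We may assume that $S\neq\emptyset$. Fix $c_0\in C\setminus S$, put $p=p_S+p_{c_0}$ and $R=r(s^{-1}(C))\cap K$, and denote images in $\B/\J$ by bars.

\emph{Step 1: a graph for the quotient.} The algebra $\Q=C^*(E|_C)=\bar p_C(\B/\J)\bar p_C$ is a UCT Kirchberg algebra with free $K_1$-group. By (T1),
\[ K_0(\Q)\cong\Z^d\oplus\Z/d_1\Z\oplus\dots\oplus\Z/d_l\Z,\qquad d=\rank K_0(\Q)-\rank K_1(\Q)\geq0, \]
where exactly $\rank K_1(\Q)$ of the integers $d_1,\dots,d_l\geq0$ vanish. Put $d_0=0$. Let $F'$ be the graph with vertices $v_0,\dots,v_l,u_1,\dots,u_d$ in which $v_j$ supports $d_j+2$ loops and emits one edge to every other vertex, and each $u_j$ emits infinitely many edges to every vertex. If $\sigma$ is the sum of all vertices, the map in (G5) sends $v_j$ to $\sigma+d_jv_j$. So $C^*(F')$ has the same $K$-groups as $\Q$. As $\sigma=0$ in $K_0$, every class in $K_0$ is a nonempty sum of vertices.

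By the Kirchberg--Phillips theorem \cite{Ph}, $C^*(F')$ is stably isomorphic to $\Q$. It is therefore isomorphic to the corner of $\Q$ by a projection under $\bar p_{c_0}$. Nonzero projections over $\Q$ with the same $K_0$-class are equivalent \cite{Cu}. So each $\bar p_c$, $c\in S$, is equivalent to a finite direct sum of vertex projections of $F'$. Add each $c\in S$ to $F'$ as a source emitting the corresponding edges, and call the resulting graph $F$. Then $C^*(F)$ is simple, and we obtain an isomorphism $\theta$ from $C^*(F)$ onto a corner of $\bar p\Q\bar p$ that sends the vertex projection of each $c\in S$ to $\bar p_c$.

Let $\cT$ be the Toeplitz algebra of $F$. Its generators $\hat p_v,\hat s_f$ satisfy the Cuntz--Krieger relations, except that the projections $g_v=\hat p_v-\sum_{s(f)=v}\hat s_f\hat s_f^*$, for regular $v$, are not required to vanish. They generate a maximal ideal $\mathcal I$ with $\cT/\mathcal I=C^*(F)$, and we regard maps on $C^*(F)$ as maps on $\cT$. For $v\in F^0$, let $\lambda_v$ be the representation of $\cT$ on the Hilbert space with orthonormal basis $\{\delta_\mu\mid r_F(\mu)=v\}$, in which $\hat s_f$ sends $\delta_\mu$ to $\delta_{f\mu}$ when $r(f)=s(\mu)$ and to zero otherwise. If $v$ is singular, then $\lambda_v(\mathcal I)=0$.

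\emph{Step 2: a partial lift.} For $w\in R$, let $\cH_w$ be the closed span of the $s_\mu$, where $\mu$ runs from $C$ to $w$ and meets $K$ only at its range. This is a Hilbert space, with $\xi^*\eta=\langle\xi,\eta\rangle p_w$, and $p_c\cH_w$ is infinite-dimensional for all $c\in C$. The algebras $\cK_w=\overline{\operatorname{span}}\,\cH_w\cH_w^*\cong\cK(\cH_w)$ are mutually orthogonal. Let $\mathfrak E\subset\B$ be generated by them and by the $p_c$ and $s_e$ belonging to $E|_C$. It acts on each $\cH_w$ by left multiplication and contains $\bigoplus_w\cK_w$ as an ideal. The quotient is generated by a Cuntz--Krieger $E|_C$-family and maps onto $\Q$, so it equals $\Q$. For $R'\subset R$, write $\cK_{R'}=\bigoplus_{w\in R'}p\cK_wp$.

A UCT Kirchberg algebra with finitely generated $K$-theory and free $K_1$ is semiprojective \cite{Sp}. So $\theta$ lifts to a \shom{}
\[ \psi\colon C^*(F)\to p\mathfrak Ep/\cK_{R'} \]
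for some finite $R'\subset R$. Elements that agree modulo $\cK_R$ become arbitrarily close modulo $\cK_{R'}$ as $R'$ grows. Enlarging $R'$, and conjugating $\psi$ by a unitary equal to $p$ modulo $\cK_R$, we can therefore arrange the following.
\begin{enumerate}
\item[(a)] $\psi(\hat p_c)=p_c+\cK_{R'}$ for $c\in S$.
\item[(b)] For each edge $e$ from $S$ to $S$, the class of $s_e$ has distance less than $\epsilon$ from the image of $\psi$. For each edge $e$ from $S$ to $K$, we have $r(e)\in R'$.
\item[(c)] If $d=0$, then $\overline{R'}=\overline R$.
\end{enumerate}
For (c), we use that $I_{\overline R}$ is compact when $d=0$, by (T3) and Lemma~\ref{l:core}.

\emph{Step 3: a lift to the Toeplitz algebra.} Fix $w\in R'$. The map $\psi$ induces an embedding $\theta_w$ of $C^*(F)$ into the Calkin algebra of $p\cH_w$. Lift the vertex projections to mutually orthogonal infinite-dimensional subspaces $\cH^v$, with $\cH^c=p_c\cH_w$ for $c\in S$ and $\cH^v\subset p_{c_0}\cH_w$ for $v\notin S$. For regular $v$, lifts of the $\theta_w(\hat s_f)$ form an essentially unitary operator
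\[ \bigoplus_{s(f)=v}\cH^{r(f)}\to\cH^v. \]
Replace each $\cH^v$ with $v\notin S$ by a subspace of codimension $N$. The vertices in $S$ are sources and the other regular vertices emit at least two edges, so this lowers each index by at least $N$. For large $N$, each of these operators is thus a compact perturbation of an isometry with finite nonzero defect. For singular $v$, we lift the $\theta_w(\hat s_f)$, $s(f)=v$, one at a time to isometries $\cH^{r(f)}\to\cH^v$ with orthogonal ranges. This is possible because the remaining defect is infinite at every step.

We obtain a unital representation $\phi_w$ of $\cT$ on $\bigoplus_v\cH^v$ that lifts $\theta_w$, and in which each $\phi_w(g_v)$ has finite rank $m_v\geq1$. The ranges of the operators $\phi_w(\hat s_\mu g_{r(\mu)})$, with $r(\mu)$ regular, span a reducing subspace. On it, $\phi_w$ is equivalent to $\lambda=\bigoplus_{v\text{ regular}}\lambda_v^{\oplus m_v}$, and on its complement $\phi_w$ vanishes on $\mathcal I$. As $\lambda$ is infinite-dimensional, $\lambda^{-1}(\BK)=\mathcal I$, and Voiculescu's theorem gives $\phi_w\approx\lambda$. After a compact perturbation that fixes the vertex projections, we may assume that $\phi_w$ is unitarily equivalent to $\lambda$.

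An element of $p\mathfrak Ep$ is specified by an element of $p\mathfrak Ep/\cK_{R'}$ together with, for each $w\in R'$, a lift of its image in the Calkin algebra of $p\cH_w$. So $\psi$ and the $\phi_w$ define a \shom{} $\phi\colon\cT\to p\mathfrak Ep$ lifting $\theta$. Put $V=F^0$, $q_v=\phi(\hat p_v)$, and $q=\phi(1)$. Then $q_c=p_c$ for $c\in S$, and $q_v\le p_{c_0}$ for $v\notin S$.

For regular $v$, we have $\phi(g_v)\in\cK_{R'}$. For each $w\in R'$, choose an orthonormal basis $\{\xi_f\}$ of the finite-dimensional space $\phi(g_v)\cH_w$, and regard each index $f$ as a new edge from $v$ to $w$. Then $\phi(g_v)=\sum_f\xi_f\xi_f^*$, summed over the new edges at $v$. Let $\D_0$ be generated by $\phi(\cT)$ and the $\xi_f$. For $w\in R'$, the vectors $\phi(\hat s_\mu)\xi_f$ with $r(f)=w$ span $q\cH_w$. So $\D_0$ contains $q\cH_w$ and $q\cK_wq$. By (b),
\begin{equation}\label{eq:close}
\dist(s_e,\D_0)<\epsilon\quad\text{for every edge $e$ from $S$ to $S\cup K$}.
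\end{equation}

\emph{Step 4: absorbing the remaining exits.} For $w\in R\setminus R'$, let $\phi_w$ be the action of $\cT$ on $q\cH_w$ through $\phi$; it vanishes on $\mathcal I$. Multiplication identifies $\bigoplus_{w\in R}q\cH_w\otimes p_w\B$ with $q\J$, and $\phi$ acts on this module as $\Phi=\bigoplus_{w\in R}\phi_w\otimes1_{p_w\B}$. If $d=0$, let $Y=\emptyset$. If $d>0$, let $u=u_1$ and let $Y$ be a thin set with $\overline Y=\overline R$. In both cases $\overline{R'\cup Y}=\overline R$. Put
\[ \Lambda=\bigoplus_{y\in Y}\lambda_u\otimes1_{p_y\B},\qquad\Phi'=\Lambda\oplus\bigoplus_{w\in R'}\phi_w\otimes1_{p_w\B}. \]
Two applications of Lemma~\ref{l:absorb} give $\Phi\approx\Phi\oplus\Lambda\approx\Phi'$. Let $U$ be one of the implementing unitaries, chosen to intertwine the vertex projections. As $\cK(q\J)=q\J q$, we can define
\[ \phi'(a)=\phi(a)+\bigl(U\Phi'(a)U^*-\Phi(a)\bigr)\in q\B q. \]
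This acts on $q\J$ as $U\Phi'(a)U^*$ and equals $\theta(a)$ modulo $\J$. These two data determine an element of $q\B q$, so $\phi'$ is a \shom{}. It satisfies $\phi'(\hat p_v)=q_v$, and we can make it as close to $\phi$ as we like on any finite set. In particular, $\phi'(g_v)=z_v\phi(g_v)z_v^*$ for unitaries $z_v\in q\B q$ as close to $q$ as we like.

Let $\Delta$ consist of
\begin{itemize}
\item the edges $f$ of $F$, with $t_f=\phi'(\hat s_f)$;
\item the new edges $f$ of Step~3, with $t_f=z_{s(f)}\xi_f$;
\item one edge $f$ from $u$ to each $y\in Y$, with $t_f=U(\delta_u\otimes p_y)\in q\J p_y$.
\end{itemize}
These satisfy the Cuntz--Krieger relations. Conditions (R1) and (R5) are clear, and (R2) holds since every cycle in $F$ has an exit. As $\phi'$ lifts $\theta$, whose image is $\bar q\Q\bar q$, we get (R3). The closed span in (R4) is invariant under the $\phi'(\hat s_\mu)$, and it contains each $\phi'(g_v)\J$ and each $U(\delta_u\otimes p_y\B)$. By the form of $\Phi'$, it is all of $q\J$. Finally, (R6) follows from \eqref{eq:close} when $\phi'$ is close enough to $\phi$.
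\end{proof}

\begin{lemma}\label{l:replace}
For every finite $S\subset L\setminus K$ and $\epsilon>0$, there is an $(S,\epsilon)$-replacement.
\end{lemma}

\begin{proof}
By (G2), the set $S'$ of vertices in $L\setminus(C\cup K)$ reached from $S$ is finite. Let $S''=C\cap(S\cup r(s^{-1}(S')))$. There is an $(S'',\epsilon)$-replacement supported on $C$. Indeed, if $C$ is finite, we keep $C$ and the edges it emits, and otherwise we use Lemma~\ref{l:ray} or Lemma~\ref{l:infinite}. Add to it the vertices of $S'$ and the edges they emit, with their original projections and partial isometries. This creates no cycles. For $v\in S'$, we have a finite sum $p_v=\sum s_\mu s_\mu^*$ over paths of added edges with $r(\mu)\in S''\cup K$. So (R3) and (R4) persist, and the other conditions are clear.
\end{proof}

We now replace all layers at once. Condition (R6) ensures that the resulting family still generates a hereditary \cssa{} when there are infinitely many layers.

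\begin{proposition}\label{p:sufficient}
Under the assumptions of this section, $\cK(\bigoplus_ka_k\B)$ is isomorphic to a graph \csa{}.
\end{proposition}

\begin{proof}
For $i=1,2,\dots$ in turn, we choose an $(S_i,\epsilon_i)$-replacement for $K_{i-1}\setminus K_i$, with vertices $V_i$ and edges $\Delta_i$. We require $S_i$ to contain all vertices of this layer that lie in some $\supp a_k$ or in some $r(\Delta_j)$, $j<i$. By thinness, there are finitely many of these. Further requirements are imposed below. Define graphs $G_i$ and $G$ by
\begin{align*}
G_i^0&=V_1\sqcup\dots\sqcup V_i\sqcup K_i,& G_i^1&=\Delta_1\sqcup\dots\sqcup\Delta_i\sqcup s_E^{-1}(K_i),\\
G^0&=\textstyle\bigsqcup_jV_j\sqcup H_\infty,& G^1&=\textstyle\bigsqcup_j\Delta_j\sqcup s_E^{-1}(H_\infty).
\end{align*}
By (R1), the replacements combine to Cuntz--Krieger families $\{q_v,t_f\}$ for these graphs. Let $\B_i$ and $\B_\infty$ be the \cssa{}s of $\B$ that they generate. Every cycle of $G$ lies in one $V_j$ or in $H_\infty$, so $\B_\infty\cong C^*(G)$ by (R2) and (G4).

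We claim that
\begin{equation}\label{eq:her}
q_v\B q_w\subset\B_i\quad\text{for all }v,w\in G_i^0.
\end{equation}
This holds for $v,w\in K_i$ by (G2). Suppose that it holds on $X=V_{j+1}\sqcup\dots\sqcup V_i\sqcup K_i$. Put $q=\sum_{v\in V_j}q_v$ and $\J=I_{K_j}$. For $w\in X$, we have $q_w\in\J$. The paths in (R4) end in $X$, so (R4) gives $q\B q_w=q\J q_w\subset\B_i$ and $q\J q\subset\B_i$. By (R3), $q\B q\subset\B_i$. So the claim holds on $V_j\sqcup X$, and \eqref{eq:her} follows by downward induction on $j$.

Next we arrange that $\B_\infty$ is hereditary in $\B$. If the chain $(K_i)$ is finite, this is \eqref{eq:her}. Otherwise, fix a sequence $(b_i)$ in $\B$ of which every final segment is dense, and enumerate $H_\infty$. After stage $i$, let $h_i$ be the sum of the $q_v$ over $V_1,\dots,V_i$ and the first $i$ vertices of $H_\infty$. By \eqref{eq:her}, $h_ib_ih_i$ is within $1/i$ of a $*$-polynomial in finitely many generators of $\B_i$. Choose $\delta_i>0$ such that moving these generators by less than $\delta_i$ moves the polynomial by less than $1/i$. At each stage $j>i$, we require that $\epsilon_j\le\delta_i$, and that $S_j$ contains every vertex of $K_{j-1}\setminus K_j$ that occurs in the polynomial or is an endpoint of an edge occurring in it. Each stage is subject to only finitely many such requirements.

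Each generator in the polynomial now lies in $\B_\infty$ or, by (R6), within $\delta_i$ of it. So $\dist(h_ib_ih_i,\B_\infty)<2/i$. For $v,w\in G^0$, it follows that $\dist(q_vb_iq_w,\B_\infty)\to0$, and hence $q_v\B q_w\subset\B_\infty$. Thus $\B_\infty$ is hereditary.

The supports of the $a_k$ lie in $G^0$, with their original projections. Therefore
\[ \cK\Bigl(\bigoplus_ka_k\B\Bigr)\cong\cK\Bigl(\bigoplus_ka_kC^*(G)\Bigr). \]
As $\B_\infty$ is hereditary, its ideal generated by the $p_w$ with $w\in\bigcup_{k>n}\supp a_k$ is $\B_\infty\cap I_{H_n}$. If $H_n=K_i$, this ideal contains $q_v$ for all $v$ outside the finite set $V_1\cup\dots\cup V_i$, which is empty when $n=0$. Proposition~\ref{p:corner} completes the proof.
\end{proof}

\section{Hereditary $C^*$-subalgebras of arbitrary graph $C^*$-algebras}

\begin{theorem}\label{t:main}
Let $E$ be a countable graph, and let $\A$ be a \csa{} stably isomorphic to $C^*(E)$. Then the following are equivalent:
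\begin{enumerate}
\item\label{m:1} $\A$ is isomorphic to a graph \csa{}.
\item\label{m:2} $\A$ is \spu{}, and every $p$-ideal $\I$ of $\A$ with $\A/\I$ unital is tame.
\end{enumerate}
The same equivalence holds for every hereditary \cssa{} $\A$ of $C^*(E)\otimes\BK$.
\end{theorem}

\begin{proof}
Graph \csa{}s are \spu{}, so \eqref{m:1} implies \eqref{m:2} by Proposition~\ref{p:necessary}.

Assume \eqref{m:2}. By (G1), we may take $E$ regular. A \spu{} hereditary \cssa{} of $C^*(E)\otimes\BK$ generates a $p$-ideal $I_H\otimes\BK$, so it is stably isomorphic to $C^*(E|_H)$ by (G2) and \cite{Br}. We may therefore assume that $\A\otimes\BK\cong\B\otimes\BK$, where $\B=C^*(E)$.

Choose an increasing approximate unit of projections $0=e_0\le e_1\le\cdots$ for $\A$. By (G3), the class of $e_k-e_{k-1}$ in $V(\A)\cong M_E$ is represented by a formal sum $a_k$. Then $\A\cong\cK(\bigoplus_ka_k\B)$. Define $H_n$ by \eqref{eq:H}. The corresponding ideal of $\A$ is generated by the $e_k-e_{k-1}$ with $k>n$, so the image of $e_n$ is a unit for the quotient. Hence $H_0=E^0$ and each $I_{H_n}$ is tame. Now apply Proposition~\ref{p:sufficient}.
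\end{proof}

\begin{remark}
If $E^0$ is finite, then all $p$-ideals of $C^*(E)$ are tame by Proposition~\ref{p:necessary}, and we recover the criterion of \cite[Theorem~6.1]{AGR}. That theorem also describes the resulting graph in terms of a prescribed stably complete graph; we make no such claim here.
\end{remark}

The algebra $\mathsf M_{2^\infty}$ shows that (T1) cannot be omitted from Theorem~\ref{t:main}. The next example does the same for (T3), and Example~\ref{e:AF} for (T2).

\begin{example}\label{e:O2}
Let $m=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, $P=\operatorname{diag}(m,m,\dots)$, and $Q=\operatorname{diag}(1,m,m,\dots)$. The graph with vertices $c_1,c_2,\dots$ and adjacency matrix $1+PQ$ is regular and strongly connected. Its $K$-groups vanish, as $P$ and $Q$ are symmetric and invertible on $\bigoplus_\N\Z$. Form $E$ by adding sinks $w_n$ and edges $c_n\to w_n$. Put $\B=C^*(E)$ and $\A=\cK(p_{c_1}\B\oplus\cN_{\{w_1,w_2,\dots\}})$. Then $\A$ is \spu{} and stably isomorphic to $\B$, and its largest proper ideal $\I$ gives an extension
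\[ 0\to\bigoplus_\N\BK\to\A\to\mathcal O_2\to0. \]
Each $p_{w_n}\B$ is repeated infinitely often, so $\mathcal O_2$ is the only nonzero unital quotient. The ideal $\I$ satisfies (T1). It also satisfies (T2), since a class with nonzero image in $V(\mathcal O_2)$ dominates some $c_n$, which is full and properly infinite. But $\I$ is not compact, so (T3) fails with $\J=\A$. Thus $\A$ is not a graph \csa{}.
\end{example}

The following corollary extends \cite[Corollary~3.14]{EKRT} and the existence part of \cite[Theorem~4.7]{KST} beyond AF algebras.

\begin{corollary}\label{c:extreme}
Let $\A$ be a \spu{} \csa{} stably isomorphic to a graph \csa{}.
\begin{enumerate}
\item If $\A$ is unital, then it is a graph \csa{} if and only if it is of finite type.
\item If $\A$ has no nonzero unital quotient, then it is the \csa{} of a row-finite graph without sinks.
\end{enumerate}
\end{corollary}

\begin{proof}
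We use the notation of the proof of Theorem~\ref{t:main}. In (1), necessity is Proposition~\ref{p:necessary}. For sufficiency, take $e_k=1$ for $k\geq1$, so that $H_n=\emptyset$ for $n\geq1$. The zero ideal is tame: (T2) is trivial, and all $p$-ideals are compact because there are only finitely many. So Proposition~\ref{p:sufficient} applies. In (2), $H_n=E^0$ for all $n$, and Proposition~\ref{p:corner} applies to the regular graph $E$.
\end{proof}

\begin{corollary}\label{c:range}
For a graph $E$, the following are equivalent:
\begin{enumerate}
\item Every \spu{} \csa{} stably isomorphic to $C^*(E)$ is a graph \csa{}.
\item Every $p$-ideal $\I$ of $C^*(E)$ for which $(C^*(E)/\I)\otimes\BK$ has a full projection is tame.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{t:main} shows that (2) implies (1). For the converse, we may take $E$ regular, with $\B=C^*(E)$ and $\I=I_H$. Lift the class of a full projection to $a\in M_E$. Then $\cK(a\B\oplus\cN_H)$ is \spu{} and stably isomorphic to $\B$, and its quotient by the ideal corresponding to $\I$ is unital. By (1) and Proposition~\ref{p:necessary}, $\I$ is tame.
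\end{proof}

\begin{corollary}\label{c:hereditary}
For a graph $E$, the following are equivalent:
\begin{enumerate}
\item Every \spu{} hereditary \cssa{} of $C^*(E)\otimes\BK$ is a graph \csa{}.
\item The corner $p_vC^*(E)p_v$ is of finite type for every $v\in E^0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{p:necessary}, (1) implies (2). Assume (2). By distributivity, a sum of two $p$-ideals of finite type is of finite type. Hence every compact $p$-ideal of $C^*(E)$ is of finite type. Let $\A$ be as in (1), and let $\I$ be a $p$-ideal with $\A/\I$ unital. Choose a projection $p\in\A$ lifting the unit, and let $\J$ be the ideal it generates. By Corollary~\ref{c:extreme}, $p\A p$ is a unital graph \csa{}, so $\J\cap\I$ is tame in $\J$. We have $\J/(\J\cap\I)=\A/\I$ and, by refinement, $V(\A)=V(\J)+V(\I)$. So $\I$ satisfies (T1) and (T2). A $p$-ideal with a largest proper $p$-ideal is compact, so it has finitely many $p$-ideals, all of them compact. This gives (T3), and Theorem~\ref{t:main} applies.
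\end{proof}

\section{AF algebras and graph $C^*$-algebras}

\begin{corollary}\label{c:AF}
An AF algebra $\A$ is isomorphic to a graph \csa{} if and only if every unital quotient $\pi\colon\A\to\A/\I$ has the following two properties:
\begin{enumerate}
\item $\A/\I$ is of type~I and has finitely many ideals.
\item Every $\bar a\in K_0(\A/\I)_+$ has a preimage $a\in K_0(\A)_+$ such that, for all $b\in K_0(\A)_+$, $\bar a\ll\pi_*(b)$ implies $a\ll b$.
\end{enumerate}
\end{corollary}

\begin{proof}
The algebra $\A$ is \spu{} and stably isomorphic to a graph \csa{} \cite{Dr}, and all its ideals are $p$-ideals. A separable \csa{} with finitely many ideals is of type~I exactly when its simple subquotients are elementary. So (1) is (T1), (2) is (T2), and (T3) is vacuous.
\end{proof}

The conjecture of \cite{EKRT} asserts that (1) alone is sufficient. Our counterexample has as a quotient the minimal unitization $\BK^\dagger$ of $\BK$, whose role as an obstruction to lifting is familiar from \cite{EK}.

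\begin{example}\label{e:AF}
Let $E$ have vertices $u_n,v_n,w_n$ for $n\geq1$, single edges
\[ u_n\to u_{n+1},\qquad u_n\to v_n,\qquad v_n\to v_{n+1},\qquad v_n\to w_n, \]
and two edges from $w_n$ to $w_{n+1}$. Its nontrivial saturated hereditary sets are $H=\{w_n\mid n\geq1\}$ and $H\cup\{v_n\mid n\geq1\}$. Put $\B=C^*(E)$ and $\A=\cK(p_{u_1}\B\oplus\cN_{\{w_1\}})$. This is a nonunital AF algebra with exactly two nontrivial ideals. By Lemma~\ref{l:swindle}, the smaller one is isomorphic to $p_{w_1}\B p_{w_1}\otimes\BK$, and the quotient by it is $p_{u_1}C^*(E\setminus H)p_{u_1}$. So we have an extension
\[ 0\to\mathsf M_{2^\infty}\otimes\BK\to\A\to\BK^\dagger\to0. \]
The nonzero unital quotients of $\A$ are $\BK^\dagger$ and $\C$, which are of type~I with finitely many ideals.

In $M_{E\setminus H}$, all $v_n$ are equal and $u_1=u_{n+1}+nv_1$. So $0\neq v_1\ll u_1$ there. On the other hand,
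\[ \tau(w_n)=2^{-n},\qquad\tau(v_n)=2^{1-n},\qquad\tau(u_n)=2^{2-n} \]
defines a homomorphism $\tau\colon M_E\to[0,\infty)$ that vanishes only at $0$. So $a\ll b$ in $M_E$ forces $a=0$. Hence (T2) fails, and $\A$ is not a graph \csa{}.

This disproves the conjecture. It does so with the fewest possible ideals, since the conjecture holds for AF algebras with at most one nontrivial ideal \cite{KST,EKRT}. It also shows that an extension of AF graph \csa{}s need not be a graph \csa{}.
\end{example}

\end{document}
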